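\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ex}{ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Rational Curves With Prescribed Normal Bundle]{Rational Curves With Prescribed Normal Bundle in Characteristics Two and Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational curves of degree \(d\) in \(\pp^r\) are stratified by the splitting type of the normal bundle.
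In characteristic zero, the strata are irreducible of the expected dimension for \(r = 3\),
but both properties are known to fail for large \(r\).

We determine this stratification in characteristic \(2\), for all \(r\) and \(d\);
every stratum turns out to be smooth and irreducible.
We deduce that, in characteristic zero, every component of every stratum has at least half the expected codimension,
up to a constant depending on \(r\), and that the largest possible excess dimension is \((r - 3)d + O(r^2)\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(f \colon \pp^1 \to \pp^r\) be a nondegenerate unramified map of degree \(d\)
over an algebraically closed field, where \(d \geq r \geq 3\).
Its normal bundle splits as \(N_f \simeq \bigoplus_{i=1}^{r-1} \oo(d + a_i)\),
for a sequence \(a\) of integers satisfying
\begin{equation} \label{type}
2 \leq a_1 \leq \cdots \leq a_{r-1} \quad \text{and} \quad a_1 + \cdots + a_{r-1} = 2d - 2.
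\end{equation}
The space \(M\) of all such maps is thus a disjoint union of locally closed subsets \(M(a)\),
which we give their reduced structure.
Deformation theory predicts that \(M(a)\) has codimension \(h^1(\End N_f)\).

\begin{quest*}
What are the irreducible components of \(M(a)\), and what are their dimensions?
\end{quest*}

In characteristic zero, Sacchiero \cite{sacchiero} showed that every \(M(a)\) is nonempty.
For \(r = 3\), the strata are irreducible of the expected codimension,
by work of Ghione and Sacchiero \cite{gs} and of Eisenbud and Van de Ven \cite{ev1, ev2}.
This does not persist for larger \(r\).
Alzati and Re \cite{ar} found a reducible stratum in \(\pp^8\).
Coskun and Riedl \cite{cr} then found reducible strata for all \(r \geq 5\),
with components whose dimension exceeds the prediction by an amount linear in \(d\).
The question is listed as open in the recent survey \cite{survey}.

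In characteristic \(2\), the bundle \(N_f^\vee(d)\) is pulled back under Frobenius
\cite{stab-p3, interpolation, larson}, so the \(a_i\) are all even.
The splitting type is known for a general curve,
and Cela and Lian \cite{cl} have computed it for general rational curves
in the blowup of \(\pp^r\) along a linear space.
Here we treat all of the strata, and find that the reducibility
seen in characteristic zero never occurs.
The answer is expressed in terms of the following invariants.

\begin{defi}
For a nondecreasing sequence of integers \(c = (c_1, \ldots, c_m)\), put
\[u(c) = \sum_{i < j} \max(c_j - c_i - 1, 0) \quad \text{and} \quad \Delta(c) = \sum_{i < j} (c_j - c_i).\]
Partial sums are denoted by the corresponding capital letter: \(C_k = c_1 + \cdots + c_k\).
We abbreviate \(\bigoplus_i \oo(-c_i)\) to \(\oo(-c)\), so that \(u(c) = h^1(\End \oo(-c))\).
The \emph{excess} of an irreducible subvariety \(X \subseteq M(a)\) is
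\[\ex(X) = u(a) - \codim(X \subseteq M).\]
\end{defi}

\begin{thm} \label{thm:two}
Suppose the characteristic is \(2\), and let \(a\) satisfy \eqref{type}.
Then \(M(a)\) is nonempty if and only if every \(a_i\) is even. In that case:
\begin{enumerate}
\item \(M(a)\) is smooth and irreducible, of codimension \(u(a/2)\).
\item A general member of \(M(a)\) is an embedding.
\item The closure of \(M(a)\) in \(M\) is the union of those \(M(a')\) with \(A'_k \leq A_k\) for all \(k\).
\end{enumerate}
\end{thm}

The dimension count behind Theorem~\ref{thm:two} also applies to maps that are ramified,
are inseparable, or have base points.
This makes it possible to reduce the strata in characteristic zero modulo \(2\).
We do not obtain a list of their components in this way,
but we do find out how badly the expected dimension can fail.

\begin{thm} \label{thm:zero}
Suppose the characteristic is zero, and let \(X\) be a component of \(M(a)\).
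\begin{enumerate}
\item \label{half} We have
\[\codim X \geq \frac{\Delta(a)}{2} - \binom{r-1}{2} \geq \frac{u(a)}{2} - \binom{r-1}{2}.\]
\item \label{excess} If \(r \geq 4\), then \(\ex(X) \leq (r - 3) d\).
\end{enumerate}
\end{thm}

Both bounds are asymptotically sharp.
For every \(d > r\), some component has excess at least \((r - 3)(d - r - 1)\).
Moreover, the coefficient \(1/2\) cannot be replaced by a larger constant independent of \(r\),
even if \(\binom{r-1}{2}\) is replaced by an arbitrary function of \(r\).

Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}.
Section~\ref{sec:cones} recalls the examples that show Theorem~\ref{thm:zero} is sharp.
In Section~\ref{sec:red}, we prove Theorem~\ref{thm:zero}\eqref{half},
and deduce Theorem~\ref{thm:zero}\eqref{excess} unless one summand of \(N_f\) is very large.
That last case is handled in Section~\ref{sec:large}.

\section{The Strata in Characteristic \(2\) \label{sec:two}}

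In this section we prove Theorem~\ref{thm:two}.
The key step is Proposition~\ref{prop:count},
which we state in enough generality to use again in Section~\ref{sec:red}.
From now on, we write \(n = r - 1\) for the rank of the normal bundle.

\subsection{Relations}
We start with some remarks that are valid in every characteristic.
Write \(S_d = H^0(\oo_{\pp^1}(d))\), viewed as the polynomials of degree at most \(d\) in a coordinate \(t\).
Any \(f = (f_0, \ldots, f_r) \in S_d^{r+1}\) gives a map to the bundle of first principal parts,
\[j_f \colon \oo^{r+1} \to \mathscr{P}^1(\oo(d)),\]
whose kernel we denote by \(K_f\).
The map \(j_f\) is surjective exactly when \(f\) defines an unramified morphism of degree \(d\),
and then \(K_f \simeq N_f^\vee(d)\) by the Euler sequence.
For arbitrary \(f\), we have
\begin{equation} \label{relations}
H^0(K_f(j)) = \{v \in S_j^{r+1} : v \cdot f = v \cdot f' = 0\} = \{v \in S_j^{r+1} : v \cdot f = v' \cdot f = 0\}.
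\end{equation}
In particular, the \(f_i\) are linearly independent if and only if \(H^0(K_f) = 0\),
and in this case \(H^0(K_f(1)) = 0\) as well. This accounts for \eqref{type}.
We regard \(M\) as an open subset of the projective space \(\pp(S_d^{r+1})\);
then \(M(a)\) is the locus where \(j_f\) is surjective with kernel isomorphic to \(\oo(-a)\).

For a nondecreasing sequence \(c\) of length \(m\), the definitions give
\begin{equation} \label{delta}
\Delta(c) = (m - 1) C_m - 2 \sum_{k < m} C_k \quad \text{and} \quad \Delta(c) - \binom{m}{2} \leq u(c) \leq \Delta(c).
\end{equation}
The last inequality is strict unless all the \(c_i\) are equal.

\begin{lm} \label{lm:sums}
Let \(a\) and \(c\) be nondecreasing sequences, possibly of different lengths,
with \(h^0(\oo(-c) \otimes \oo(j)) \geq h^0(\oo(-a) \otimes \oo(j))\) for all \(j\).
Then \(C_k \leq A_k\) whenever both sides are defined.
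\end{lm}
\begin{proof}
Using the hypothesis for \(j = c_k - 1\), we obtain
\[C_k = k c_k - \sum_i \max(c_k - c_i, 0) \leq k c_k - \sum_i \max(c_k - a_i, 0) \leq k c_k - \sum_{i \leq k} (c_k - a_i) = A_k. \qedhere\]
\end{proof}

\subsection{Descent Along Frobenius \label{sec:descent}}
For the rest of this section, the characteristic is \(2\).
We need to know that the map \(j_f\) itself descends along Frobenius, and not just its kernel.
This is observed in \cite[\S2.3]{larson}; we recall the argument.

Let \(F \colon \pp^1 \to \pp^1\) be the relative Frobenius \(t \mapsto t^2\).
Because \(t_1^2 - t_2^2 = (t_1 - t_2)^2\), the fiber product of \(F\) with itself
is the first-order neighborhood of the diagonal. Flat base change therefore gives
\[\mathscr{P}^1(\oo(d)) \simeq F^* E, \quad \text{where} \quad E = F_* \oo(d),\]
and this isomorphism takes the principal part of an element of \(S_d = H^0(E)\) to its pullback.
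Consequently, we have a linear isomorphism
\[S_d^{r+1} \simeq \Hom(\oo^{r+1}, E), \quad f \mapsto \varphi_f, \quad \text{with} \quad j_f = F^* \varphi_f.\]
As \(F\) is faithfully flat, \(j_f\) is surjective if and only if \(\varphi_f\) is,
and \(K_f \simeq F^* \ker \varphi_f\).
Thus \(M(a)\) is empty unless \(a = 2b\) for a sequence of integers \(b\),
and \(M(2b)\) consists of the surjections \(\oo^{r+1} \to E\) with kernel isomorphic to \(\oo(-b)\),
taken up to scaling.

Writing each polynomial as \(g(t^2) + t h(t^2)\), we find
\[E \simeq \oo(e_1) \oplus \oo(e_2), \quad \text{where} \quad e_1 = \lfloor d/2 \rfloor \quad \text{and} \quad e_2 = \lfloor (d-1)/2 \rfloor.\]
So \(E\) has degree \(d - 1\).
Every summand of a subsheaf of \(E\) has degree at most \(e_1 \leq e_2 + 1\), whence
\begin{equation} \label{rigid}
\Ext^1(I, E) = 0 \quad \text{for every subsheaf} \quad I \subseteq E.
\end{equation}
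No derivatives remain in the problem.
It now resembles the stratification by the splitting type of \(f^* T_{\pp^r}\),
studied by Verdier \cite{verdier} and Ramella \cite{ramella},
in which the role of \(E\) is played by \(\oo(d)\).

\subsection{Maps With Given Kernel}
For a vector bundle \(G\) and a coherent sheaf \(H\) on \(\pp^1\), write \(\chi(G, H) = \chi(G^\vee \otimes H)\).
Let \(Z(G) \subseteq \Hom(\oo^{r+1}, E)\) be the locally closed set of all maps,
surjective or not, whose kernel is isomorphic to \(G\).

\begin{prop} \label{prop:count}
Let \(G = \oo(-b)\), and suppose \(\varphi \in Z(G)\). Then \(Z(G)\) is irreducible, of codimension
\[\chi(G, \coker \varphi) + u(b).\]
\end{prop}
\begin{proof}
Write \(I\) for the image of \(\varphi\); its rank and degree depend only on \(G\).
Since \(G\) embeds in \(\oo^{r+1}\), we have \(\Ext^1(G, \oo^{r+1}) = 0\).

Let \(Y \subseteq \Hom(G, \oo^{r+1})\) be the open set of subbundle inclusions \(\iota\)
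for which \(\Ext^1(\coker \iota, E) = 0\).
The spaces \(\Hom(\coker \iota, E)\) form a vector bundle over \(Y\), of rank \(\chi(I, E)\).
Let \(Y'\) be the open subset of its total space where \(\coker \iota \to E\) is an injection of sheaves.
There is a natural map \(Y' \to Z(G)\). It is surjective by \eqref{rigid},
and \(\Aut G\) acts simply transitively on each of its fibers.
Hence \(Z(G)\) is irreducible, and
\begin{align*}
\dim Z(G) &= \chi(G, \oo^{r+1}) + \chi(I, E) - \big(\chi(G, G) + u(b)\big) \\
&= \chi(G, I) + \chi(I, E) - u(b).
\end{align*}
To finish, subtract this from \(\dim \Hom(\oo^{r+1}, E) = \chi(G, E) + \chi(I, E)\).
\end{proof}

Let \(U \subseteq \Hom(\oo^{r+1}, E)\) be the open set of surjections,
and let \(\Bun\) be the stack of vector bundles on \(\pp^1\) of rank \(n\) and degree \(1 - d\).

\begin{lm} \label{lm:smooth}
The morphism \(U \to \Bun\) given by \(\varphi \mapsto \ker \varphi\) is smooth.
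\end{lm}
\begin{proof}
The source and target are smooth, so it is enough to show that the derivative is surjective.
At a point with kernel \(G\), the derivative is, up to sign, the composition
\[\Hom(\oo^{r+1}, E) \to \Hom(G, E) \to \Ext^1(G, G).\]
The first arrow is surjective since \(\Ext^1(E, E) = 0\),
and the second since \(\Ext^1(G, \oo^{r+1}) = 0\).
\end{proof}

\subsection{The Smallest Stratum}
It remains to see which strata are nonempty. Thanks to Lemma~\ref{lm:smooth}, one example will suffice.

\begin{lm} \label{lm:example}
The stratum \(M(2, \ldots, 2, 2d - 2r + 2)\) contains an embedding.
\end{lm}
\begin{proof}
Put \(\alpha = \lfloor (r-1)/2 \rfloor\) and \(\beta = \lfloor (r-2)/2 \rfloor\).
Then \(\alpha + \beta = r - 2\), with \(1 \leq \alpha \leq e_1\) and \(0 \leq \beta \leq e_2\).
The bundle \(Q = \oo(\alpha) \oplus \oo(\beta) \oplus \oo\) has \(r + 1\) independent sections,
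and the evaluation map \(\oo^{r+1} \to Q\) is surjective with kernel \(\oo(-1)^{r-2}\).
Take coordinates \([x : y]\) on the target of \(F\), with \(y/x = t^2\), and define \(Q \to E\) by the matrix
\[\begin{pmatrix}
x^{e_1 - \alpha} & y^{e_1 - \beta} & 0 \\
0 & x^{e_2 - \beta} & y^{e_2}
\end{pmatrix}.\]
One maximal minor is a power of \(x\) and another is a power of \(y\).
So this map is surjective, and its kernel is \(\oo(r - d - 1)\).
The composition \(\varphi_f \colon \oo^{r+1} \to E\) is then surjective,
and its kernel is an extension of \(\oo(r - d - 1)\) by \(\oo(-1)^{r-2}\).
This extension splits because \(d \geq r\), so \(f\) lies in the required stratum.

The sections of \(\oo(\alpha)\) contribute the coordinates \(1, t^2, \ldots, t^{2\alpha}\) to \(f\).
The first two of these separate points of the affine line, and the first vanishes only at \(\infty\).
Being injective and unramified, \(f\) is an embedding.
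\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Recall that \(\oo(-b')\) lies in the closure of the point \(\oo(-b)\) of \(\Bun\)
if and only if \(B'_k \leq B_k\) for all \(k\).
Indeed, necessity follows from semicontinuity and Lemma~\ref{lm:sums}.
For sufficiency, this partial order is generated by replacing a summand \(\oo(i) \oplus \oo(j)\),
where \(i \leq j\), with \(\oo(i - 1) \oplus \oo(j + 1)\).
Such a specialization is obtained by scaling to zero the class of an extension
\[0 \to \oo(i - 1) \to \oo(i) \oplus \oo(j) \to \oo(j + 1) \to 0.\]

By Lemma~\ref{lm:smooth}, the map \(U \to \Bun\) is open,
so taking preimages commutes with taking closures.
This gives assertion (3) for every even \(a\) satisfying \eqref{type}.
For such \(a\), the closure of \(M(a)\) therefore contains the embedding of Lemma~\ref{lm:example}.
As embeddings form an open subset of \(M\), the stratum \(M(a)\) is nonempty and contains an embedding.
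We saw in Section~\ref{sec:descent} that all other strata are empty.

Proposition~\ref{prop:count} shows that \(M(a)\) is irreducible of codimension \(u(a/2)\),
so (2) holds.
Finally, the bundles isomorphic to a given \(G\) form a smooth locally closed substack of \(\Bun\),
namely the classifying stack of \(\Aut G\).
Its preimage in \(U\) is smooth by Lemma~\ref{lm:smooth}, which completes the proof of (1).
\end{proof}

\section{Review: Curves on Cones \label{sec:cones}}

From here on, the ground field has characteristic zero.
The sharpness of Theorem~\ref{thm:zero} is shown by curves on a cone over a rational normal curve.
Examples of this kind appear in \cite{sacchiero} and \cite{cr};
we include the dimension count that we need.

Suppose \(d > r\). Choose \(p \in S_{d-r+1}\) with simple zeros on \(\pp^1\),
and \(h \in S_d\) vanishing at none of them. Set
\[f = (p, pt, \ldots, pt^{r-1}, h).\]
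Away from the zeros of \(p\), the first \(r\) coordinates already define an unramified map.
At a zero of \(p\), one of them vanishes to order exactly \(1\), while \(h\) does not vanish.
So \(f \in M\).
By \eqref{relations}, the relations
\[t^2 f_i - 2t f_{i+1} + f_{i+2} = 0 \qquad (0 \leq i \leq r - 3)\]
are sections of \(K_f(2)\). They are independent at every point, so they span a subbundle \(\oo(-2)^{r-2} \subset K_f\).
Comparing degrees, we get \(f \in M(a)\) for \(a = (2, \ldots, 2, 2d - 2r + 2)\).

The span \(V \subset S_d\) of the \(f_i\) determines \(p\) up to scaling,
since the coefficient vectors of the sections of \(K_f(2)\) span the hyperplane \(p S_{r-1} \subset V\).
Therefore \(V\) moves in a family of dimension \((d - r + 1) + (d - r)\),
inside a Grassmannian of dimension \((r + 1)(d - r)\).
Allowing all bases of \(V\), we obtain an irreducible \(X \subseteq M(a)\) with
\[\codim X = (r - 1)(d - r) - 1, \quad \text{whereas} \quad u(a) = (r - 2)(2d - 2r - 1).\]
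Any component containing \(X\) thus has excess at least \(\ex(X) = (r - 3)(d - r - 1)\).
Furthermore, as \(d \to \infty\), the ratio of \(\codim X\) to \(u(a)\) tends to \((r - 1)/(2r - 4)\),
which is arbitrarily close to \(1/2\) for large \(r\).

\section{Reduction Modulo \(2\) \label{sec:red}}

The idea of bounding the dimension of a moduli space in characteristic zero
by exploiting Frobenius in characteristic \(2\) was used by Rao \cite{rao},
for rank \(2\) bundles on \(\pp^3\) with good reduction.
Our strata need not have good reduction in any sense:
if some \(a_i\) is odd, then \(M(a)\) is empty in characteristic \(2\).
We therefore work on all of \(\pp(S_d^{r+1})\).

\begin{proof}[Proof of Theorem~\ref{thm:zero}\eqref{half}]
Write \(\sigma = A_1 + \cdots + A_{n-1}\). By \eqref{delta}, we must show that \(\codim X\) is at least
\begin{equation} \label{goal}
\frac{\Delta(a)}{2} - \binom{n}{2} = (n - 1)(d - 1) - \sigma - \binom{n}{2}.
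\end{equation}

Consider \(\pp(S_d^{r+1})\) as a projective space over \(\zz\), and let \(D\) be the set of its points \(f\) such that
\[h^0(K_f(j)) \geq h^0(\oo(-a) \otimes \oo(j)) \quad \text{for all } j.\]
By \eqref{relations}, these are upper bounds on the ranks of certain matrices,
whose entries are integral linear forms in the coefficients of \(f\).
Hence \(D\) is closed, and so is proper over \(\zz\).
Its fiber in characteristic zero, which contains \(M(a)\),
therefore has dimension at most that of its fiber in characteristic \(2\).

The latter fiber is the projectivization of a finite union of sets \(Z(G)\), where \(G = \oo(-b)\).
For \(\varphi_f \in Z(G)\) we have \(K_f \simeq \oo(-2b)\), so Lemma~\ref{lm:sums} gives
\[2 B_k \leq A_k \quad \text{for } k \leq n.\]
It suffices to show that the codimension of each such \(Z(G)\) is at least \eqref{goal}.
Since \(f \neq 0\), the image of \(\varphi_f\) has rank \(2\) or \(1\).

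Suppose the rank is \(2\), so that \(\coker \varphi_f\) has finite length \(m\).
Then \(G\) has rank \(n\), and \(B_n = d - 1 - m\).
By Proposition~\ref{prop:count} and \eqref{delta},
\begin{align*}
\codim Z(G) = nm + u(b) &\geq nm + (n - 1)(d - 1 - m) - 2 \sum_{k < n} B_k - \binom{n}{2} \\
&\geq m + (n - 1)(d - 1) - \sigma - \binom{n}{2}.
\end{align*}

Suppose instead that the image is a line bundle \(\oo(m)\).
Then \(G\) has rank \(n + 1\), and \(B_{n+1} = m\).
The cokernel has rank \(1\) and degree \(d - 1 - m\), so \(\chi(G, \coker \varphi_f) = (n + 1) d - nm\).
All the \(b_i\) are nonnegative, so \(2 B_n \leq 2m \leq 2 e_1 \leq d\). Therefore
\begin{align*}
\codim Z(G) = (n + 1) d - nm + u(b) &\geq (n + 1) d - 2 \sum_{k \leq n} B_k - \binom{n + 1}{2} \\
&\geq n(d - 1) - \sigma - \binom{n}{2}.
\end{align*}
In both cases, the codimension is at least \eqref{goal}.
\end{proof}

This already implies Theorem~\ref{thm:zero}\eqref{excess} as long as \(a_n\) is not too large.

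\begin{lm} \label{lm:moderate}
Suppose \(r \geq 4\) and \(A_{n-1} + a_1 \geq d\). Then every component \(X\) of \(M(a)\) satisfies \(\ex(X) \leq (r - 3) d\).
\end{lm}
\begin{proof}
If all the \(a_i\) are equal, then \(u(a) = 0\) and there is nothing to prove.
Otherwise \(u(a) \leq \Delta(a) - 1\), and Theorem~\ref{thm:zero}\eqref{half} yields
\[\ex(X) \leq \frac{\Delta(a)}{2} + \binom{n}{2} - 1 = (n - 1)(d - 1) - \sigma + \binom{n}{2} - 1.\]
As \(n \geq 3\), the terms \(A_1\) and \(A_{n-1}\) of \(\sigma\) are distinct, and together they contribute at least \(d\).
The other terms satisfy \(A_k \geq 2k\). Thus \(\sigma \geq d + (n - 1)(n - 2) - 2\), and so
\[\ex(X) \leq (n - 2) d + 1 - \binom{n - 1}{2} \leq (n - 2) d. \qedhere\]
\end{proof}

\section{The Case of One Large Summand \label{sec:large}}

To complete the proof of Theorem~\ref{thm:zero}, let \(r \geq 4\), and suppose that the integer
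\[e = A_{n-1} + a_1\]
is less than \(d\). We will show that either \(f\) is determined by a subbundle of \(K_f\) of small degree,
or the curve lies on a developable surface, on which we can trade it for a curve of degree \(e\).

Write \(\bar{a} = (a_1, \ldots, a_{n-1})\) and \(A = A_{n-1}\).
We have \(A \leq d - 3\), so \(a_n = 2d - 2 - A > a_{n-1}\). Hence
\begin{equation} \label{usplit}
u(a) = u(\bar{a}) + \sum_{i < n} (a_n - a_i - 1) = u(\bar{a}) + (n - 1)(2d - 3) - nA.
\end{equation}
It also follows that, for \(f \in M(a)\), there is a unique subbundle \(W \subset K_f\) isomorphic to \(\oo(-\bar{a})\).
This defines a map from our component \(X\) to the variety \(\mathcal{W}\)
of subbundles of \(\oo^{r+1}\) isomorphic to \(\oo(-\bar{a})\), which has dimension
\begin{equation} \label{dimw}
\dim \mathcal{W} = \dim \Hom(W, \oo^{r+1}) - \dim \Aut W = (n + 2) A + 3(n - 1) - u(\bar{a}).
\end{equation}

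As in \cite{cr}, we differentiate the relations.
Let \(W^+ \subseteq \oo^{r+1}\) be the subbundle generically spanned by the local sections of \(W\) and their first derivatives,
and put \(R = \oo^{r+1} / W^+\). By \eqref{relations}, for any \(m\) and any \(g \in S_m^{r+1}\),
\begin{equation} \label{perp}
W \subseteq K_g \quad \text{if and only if} \quad g \in H^0(R^\vee(m)).
\end{equation}

\begin{lm} \label{lm:rank}
For \(f \in M(a)\), the bundle \(R\) has rank \(1\) or \(2\).
If the rank is \(2\), then both summands of \(R\) have degree at most \(e - 1\).
\end{lm}
\begin{proof}
Applying \eqref{perp} to \(f\) shows that \(R \neq 0\).
Take a nonzero \(v \in H^0(W(a_1))\), viewed as a vector of polynomials.
Because the characteristic is zero, its last nonzero derivative is a constant vector.
This vector does not lie in \(W\), as \(H^0(K_f) = 0\).
The first of \(v', v'', \ldots\) that does not lie in \(W\) gives a nonzero section of \((W^+ / W)(a_1 - 1)\).
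Since \(W\) has rank \(r - 2\), the rank of \(R\) is at most \(2\).

If it is exactly \(2\), then \(W^+ / W\) is a line bundle of degree at least \(1 - a_1\),
and so \(\deg R \leq A + a_1 - 1 = e - 1\).
Both summands of \(R\) have nonnegative degree, because \(R\) is globally generated.
\end{proof}

We now distinguish two cases, according to the rank of \(R\) for general \(f \in X\).

\subsection{Rank \(1\)}
By \eqref{perp}, the morphism \(f\) is the one defined by the line subbundle \(R^\vee \subset \oo^{r+1}\).
So \(X \to \mathcal{W}\) is generically injective.
Since \(\dim M = (n + 2)(d + 1) - 1\), equations \eqref{usplit} and \eqref{dimw} give
\[\ex(X) \leq u(a) + \dim \mathcal{W} - \dim M = (n - 4) d + 2A - n - 1.\]
This is less than \((n - 2) d = (r - 3) d\), because \(A < d\).

\subsection{Rank \(2\)}
We first check that a general \(g \in H^0(R^\vee(e))\) defines an unramified morphism of degree \(e\).
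Fix \(q \in \pp^1\). Choose a local coordinate at \(q\), a local trivialization of \(\oo(e)\),
and a local frame \(w_1, w_2\) of \(R^\vee \subset \oo^{r+1}\). Then
\[g = x_1 w_1 + x_2 w_2 \quad \text{and} \quad g' = (x_1' w_1 + x_2' w_2) + (x_1 w_1' + x_2 w_2').\]
By Lemma~\ref{lm:rank}, both summands of \(R^\vee(e)\) have positive degree,
so the values of \(x_1, x_2, x_1', x_2'\) at \(q\) are independent linear functions of \(g\).
The map \(j_g\) fails to be surjective at \(q\) when \(g(q)\) and \(g'(q)\) are linearly dependent.
This happens in one of two ways:
\begin{itemize}
\item Both \(x_1\) and \(x_2\) vanish at \(q\).
\item They do not both vanish, the vector \(x_1 w_1' + x_2 w_2'\) lies in the fiber of \(R^\vee\) at \(q\),
and \((x_1'(q), x_2'(q))\) lies on an affine line determined by \((x_1(q), x_2(q))\).
\end{itemize}
For every \(q\), these sections \(g\) form a set of codimension at least \(1\).
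The codimension is at least \(2\) unless \(w_1'(q)\) and \(w_2'(q)\) both lie in the fiber of \(R^\vee\).
That can happen for only finitely many \(q\).
Otherwise \(R^\vee\) would be closed under differentiation, hence constant,
and \(f\) would map to a line.
It follows that \(j_g\) is surjective for general \(g\).

For such \(g\), the bundle \(K_g\) has rank \(n\) and degree \(2 - 2e\), and contains \(W\) as a subbundle by \eqref{perp}.
The quotient is \(\oo(-c)\), where
\[c = 2e - 2 - A = A + 2a_1 - 2 > a_{n-1}.\]
The extension splits, so \(g \in M(\tilde{a})\) for \(\tilde{a} = (a_1, \ldots, a_{n-1}, c)\),
a sequence satisfying \eqref{type} in degree \(e\).
Moreover, \(W\) is determined by \(g\).

Let \(X_0 \subseteq \mathcal{W}\) be the image of \(X\).
Over a general point of \(X_0\), the fiber of \(X\) has dimension at most \(h^0(R^\vee(d)) - 1\),
while the fiber of \(M(\tilde{a})\) has dimension \(h^0(R^\vee(e)) - 1\).
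By Lemma~\ref{lm:rank}, these two numbers differ by \(2(d - e)\).
Hence some component \(\tilde{X}\) of \(M(\tilde{a})\) satisfies
\[\dim X \leq \dim \tilde{X} + 2(d - e).\]
In passing from \(\tilde{a}\) to \(a\), the invariant \(u\) increases by \((n - 1)(a_n - c) = 2(n - 1)(d - e)\),
and the dimension of the space of maps increases by \((n + 2)(d - e)\). Therefore
\[\ex(X) \leq \ex(\tilde{X}) + \big(2 + 2(n - 1) - (n + 2)\big)(d - e) = \ex(\tilde{X}) + (r - 3)(d - e).\]
By our choice of \(e\), Lemma~\ref{lm:moderate} applies to \(\tilde{a}\), and gives \(\ex(\tilde{X}) \leq (r - 3) e\).
We conclude that \(\ex(X) \leq (r - 3) d\), which proves Theorem~\ref{thm:zero}\eqref{excess}. \qed

\end{document}
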